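\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newcommand\la{\lambda}
\newcommand\Om{\Omega}
\newcommand\hf{\tfrac12}
\newcommand\tf{\tfrac32}
\newcommand\ff{\tfrac52}
\DeclareMathOperator\len{len}
\DeclareMathOperator\pt{pt}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}

\begin{document}
\title{Decomposition numbers for spin blocks\\of symmetric groups of defect at most $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that canonical basis coefficients of type $A^{(2)}_{2n}$ give the reduced decomposition numbers of every spin block of a symmetric group with abelian defect groups and bar-weight at most $3$. For bar-weight $2$ this confirms a conjecture of Fayers and gives a spin version of Richards's formula. The bound $3$ cannot be raised, by an example of Tsuchioka. For arbitrary bar-weight we prove the same statement for a family of characters which, as the characteristic grows, includes almost all the characters in the block.
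\end{abstract}

\tableofcontents

\section{Introduction}

Let $h=2n+1$ be an odd prime. The irreducible spin characters of a double cover of $\mathfrak S_m$ are labelled, up to association, by strict partitions. Brundan and Kleshchev \cite{bk1,bk2} labelled the irreducible modules in characteristic $h$ by restricted $h$-strict partitions. The decomposition numbers relating the two are known in few cases, among them blocks of defect $1$ \cite{mu} and degrees $m\le18$ \cite{maas}.

Leclerc and Thibon \cite{lt} proposed a solution in terms of the coefficients $d_{\la\mu}(q)$ of the canonical basis in the Fock space of type $A^{(2)}_{2n}$. Let $\mathrm D_{\la\mu}$ be the reduced decomposition number, normalised as in \cite[\S11]{f}, and let $n_h(\la)$ be the number of positive parts of $\la$ divisible by $h$. The blockwise form of their conjecture is that
\begin{equation}\label{conj}
\mathrm D_{\la\mu}=2^{n_h(\la)/2}\,d_{\la\mu}(1)
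\end{equation}
in every block of bar-weight $w<h$. Fayers \cite{f} computed $d_{\la\mu}(q)$ for $w\le2$, deduced \eqref{conj} for $w=1$, and conjectured it for $w=2$. Fayers, Kleshchev and Morotti \cite{fkm} proved \eqref{conj} for RoCK blocks, using \cite{f2,kl}. On the other hand, Tsuchioka found that the right-hand side of \eqref{conj} is $-1$ for $h=5$, $\la=(11,4,3,2)$, $\mu=(5^2,4,3,2,1)$; see \cite[\S11]{f}. That example has bar-weight $4$. Our main theorem covers all smaller bar-weights.

\begin{thm}\label{main}
Equation \eqref{conj} holds in every spin block of bar-weight $w\le3$ with $w<h$. More precisely, the classes of the graded indecomposable projective modules of such a block are the canonical basis vectors.
\end{thm}

In particular, setting $q=1$ in the main theorem of \cite{f} gives the reduced decomposition numbers of all spin blocks of defect $2$. We do not address how these numbers are shared between associate characters.

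Our second result has no restriction on $w$. Call $\la$ \emph{scattered} if its bar-quotient (see \S2) consists of single boxes on pairwise non-adjacent runners among $2,\dots,n$.

\begin{thm}\label{generic}
If $\la$ is scattered, then \eqref{conj} holds for every $\mu$.
\end{thm}

A block of bar-weight $w$ contains $\binom{n-w}w$ scattered partitions when $n\ge2w$. For fixed $w$, their proportion among the strict partitions in the block tends to $1$ as $h\to\infty$.

The strategy of comparing two bases under induction and restriction, with RoCK blocks as a starting point, comes from work on James's conjecture \cite{ft,f3}; Baumann \cite{ba} makes a similar comparison of perfect bases. Theorem~\ref{generic} is in the spirit of the results of \cite{cmt} on generic partitions in type $A$. Here we attach a convex region to each simple module. A discrepancy between the two bases produces a vector killed by the root vectors of all the walls meeting this region, and usually that forces the vector to have highest weight. Bar-weight $2$ follows quickly. In bar-weight $3$ a few families survive, and two of them need arguments with modules rather than characters.

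\section{Combinatorial background}

We use the terminology of \cite[\S\S2--4]{f} for bar-cores, the abacus, signatures, $[w:k]$-pairs and the involutions $\psi_i$. We write $\varepsilon_i,\varphi_i$ for the numbers of normal and conormal $i$-nodes, and $\tilde e_i,\tilde f_i$ for the crystal operators.

\subsection{Alcoves and quotients}

Let $\tau$ be a bar-core. Of each pair of opposite runners, exactly one has its first empty position $y$ greater than $h/2$. Give it the coordinate $y/h-\hf$, and number these runners $1,\dots,n$ so that their coordinates satisfy $0<t_1<\dots<t_n$. The \emph{quotient} of a partition $\la$ with bar-core $\tau$ is $(\la^0,\dots,\la^n)$. Here $\la^a$ is the partition displayed on runner $a$, and $h\la^0$ consists of the parts of $\la$ divisible by $h$. We write quotients multiplicatively: $11_a2_0$ means $\la^a=(1,1)$, $\la^0=(2)$, with the other components empty.

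The hyperplanes $t_b\pm t_a\in\mathbb Z$ and $2t_a\in\mathbb Z$ cut the cone $0<t_1<\dots<t_n$ into alcoves, and these correspond to bar-cores. Each wall of an alcove has a residue $i$, and crossing it replaces $\tau$ by $\psi_i(\tau)$. The walls $t_1=0$ and $t_{x+1}=t_x$ are \emph{finite}; for these $\psi_i(\tau)=\tau$. Any other wall has a \emph{near} side, containing the origin, and a \emph{far} side. The two sides of $t_b\pm t_a=k$, of $t_a=k/2$ ($k$ odd) and of $t_a=k$ form $[w:k]$-pairs, of residue in $\{1,\dots,n-1\}$, $0$ and $n$ respectively. \emph{Gap $x$} is $t_{x+1}-t_x$, and gap $0$ is $t_1$. A gap is \emph{large} if it exceeds $3$.

Let $m(\la)$ be the number of bars of $\la$ consisting of two parts with sum $h$, and let $\pt$ be the parity of \cite[\S3.3]{f}. Then
\begin{equation}\label{length}
\len\la=\len\tau+2m(\la)+\len\la^0,\qquad\pt\la\equiv\pt\tau+w-m(\la)\pmod2.
\end{equation}
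We have $m(\la)\ge1$ if $\la^a\ne\varnothing$ and $t_a<\hf$, or if $\len\la^a\ge2$ and $t_a<\tf$.

\subsection{Exceptional partitions and depth}

A strict partition is \emph{exceptional} at a non-finite wall of residue $i$ if it has a removable $i$-node (on the near side) or an addable $i$-node (on the far side). Crossing a wall does not change the quotient of an unexceptional partition. Put $B(\kappa)=\{\kappa_r-r\mid r\ge1\}$. Let $Z$ consist of the parts of $\la^0$ together with the integers $z\le0$ such that $-z$ is not a positive part of $\la^0$. The abacus shows that $\la$ is exceptional at
\begin{align*}
t_b-t_a=k&\iff k-1\in B(\la^a)+B({\la^b}'),\\
t_b+t_a=k&\iff k-1\in B({\la^a}')+B({\la^b}'),\\
t_a=k+\hf&\iff k\in Z+B({\la^a}').
\end{align*}
The cases we need are below; $x\ge1$ ranges over the empty runners and $a,b,c\ge1$.
\[
\begin{array}{l|l}
\la&\text{non-finite walls at which $\la$ is exceptional}\\\hline
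1_a1_b,\ 1_a1_b1_c&t_y=\hf,\ t_y\pm t_z=1\quad(y,z\text{ non-empty runners})\\
2_a&t_a=\hf;\ t_x-t_a=1\\
3_a&t_a=\hf;\ t_x-t_a=1,2\\
11_a&t_a=\hf,\tf;\ t_a\pm t_x=1\\
111_a&t_a=\hf,\tf,\ff;\ t_a\pm t_x=1,2\\
21_a&t_a=\hf,\tf;\ t_a\pm t_x=1;\ t_x-t_a=1\\
2_a1_c&t_a,t_c=\hf;\ t_x-t_a=1;\ t_a\pm t_c=1;\ t_c-t_a=2\\
11_a1_c&t_a=\hf,\tf;\ t_c=\hf;\ t_a\pm t_x=1;\ t_a\pm t_c=2;\ t_c-t_a=1\\
1_a1_b1_0&t_x=\hf;\ t_a,t_b=\hf,\tf;\ |t_b\pm t_a|=1\\
2_a1_0&t_x=\hf;\ t_a=\hf,\tf;\ t_x-t_a=1\\
11_a1_0&t_x=\hf;\ t_a=\tf,\ff;\ t_a\pm t_x=1\\
2_0,\ 21_0&t_x=\hf,\tf\\
1_a2_0&t_x=\hf,\tf;\ t_a=\hf,\ff
\end{array}
\]

The \emph{depth} of a restricted partition $\mu$ at a wall of residue $i$ is $r=\min(\varepsilon_i(\mu),\varphi_i(\mu))$. Its \emph{reduction} is $\tilde e_i^r\mu$ on the near side or at a finite wall, and $\tilde f_i^r\mu$ on the far side. For $r=1$ the bar-weight falls by
\begin{center}
$1$ at $t_{x+1}=t_x$ and $t_a=\hf$;\quad $2$ at $t_1=0$, $t_b\pm t_a=1$ and $t_a=\tf$;\\
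$3$ at $t_b\pm t_a=2$ and $t_a=\ff$,
\end{center}
and by more than $3$ elsewhere. For $w\le3$ all depths are at most $1$, except that when $w=3$ there is one partition of depth $2$ on each side of a wall $t_a=\hf$.

A wall is \emph{trivial} if the fall exceeds $w$. Crossing a trivial wall is a Scopes--Kessar equivalence, and we do not distinguish alcoves separated only by trivial walls.

\section{The Fock space and projective modules}

Let $V$ be the basic representation inside the Fock space, with canonical basis $G(\mu)=\sum_\la d_{\la\mu}\la$. Partitions are orthogonal for the contravariant form, and $(\la,\la)\in1+q^2\mathbb Z[q^2]$ \cite[\S5]{lt}. Hence $(G(\mu),G(\nu))\in\delta_{\mu\nu}+q\mathbb Z[q]$. We use the following known results.

\begin{enumerate}
\item[(K1)] Up to a Clifford factor, each spin block is Morita superequivalent to a graded cyclotomic quiver Hecke superalgebra, compatibly with $i$-restriction \cite{kkt}. These algebras categorify $V$, the form being the graded dimension of $\Hom$ \cite{kko}. Write $D(\mu)$ for the self-dual simple modules and $P(\mu)\in V$ for the bar-invariant classes of their projective covers. If $e_iD(\mu)\ne0$, it is self-dual with simple head and socle $D(\tilde e_i\mu)$. This factor has multiplicity $[\varepsilon_i(\mu)]_i$, and the other factors have smaller $\varepsilon_i$. The same holds for $f_i$ and $\varphi_i$ \cite{bk1,kko}.

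\item[(K2)] The dual canonical basis obeys the same rules for multiplicities, except that the coefficients need not be positive. The other coefficients have degree less than that of the leading one \cite[\S5]{ka}.

\item[(K3)] The ladder word of a restricted partition $\mu$ occurs in $D(\mu)$, and occurs in $D(\rho)$ only if $\rho\trianglerighteq\mu$ \cite[\S3]{bk3}. If $D(\mu)$ is a factor of the reduction $S(\la)$ of an ordinary irreducible supermodule, then $\mu\trianglelefteq\la$ \cite[\S10]{bk2}. (The labellings in \cite{bk1} and \cite{bk2} agree \cite{ks}.)

\item[(K4)] For $w<h$, a RoCK block is graded Morita superequivalent to $\mathsf A_n\wr\mathfrak S_w$, where $\mathsf A_n$ is a Brauer tree superalgebra \cite[Chapter~4]{kl}. After shifting the projectives of $\mathsf A_n$, all its arrows have degree $2$. So $(P(\mu),P(\mu))\in1+q\mathbb Z[q]$ in such a block. Every alcove with all gaps large is equivalent to a RoCK block.
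\end{enumerate}

Divide the class of each irreducible supermodule of type $\mathtt Q$ by $\sqrt2$, and divide the class of $S(\la)$ further by $2^{n_h(\la)/2}$. By Morris's branching rule, $\operatorname{Res}_0$ and $\operatorname{Res}_i/\sqrt2$ ($i>0$) then act on the $S(\la)$ as the transposes of $f_0$ and $f_i$ at $q=1$. They act on the $D(\mu)$ as in (K1). Therefore $\mathrm D_{\la\mu}$ is $2^{n_h(\la)/2}$ times the coefficient of $\la$ in $P(\mu)$ at $q=1$, and $P(\mu)=G(\mu)$ implies \eqref{conj}.

Write $P(\mu)=\sum_\nu a_{\nu\mu}G(\nu)$; each $a_{\nu\mu}$ is a bar-invariant Laurent polynomial. An \emph{error} is a pair $(\nu,\mu)$ with $\nu\ne\mu$ and $a_{\nu\mu}\ne0$.

\begin{lemma}\label{compare}
\begin{enumerate}
\item We have $a_{\mu\mu}=1$. If $(\nu,\mu)$ is an error, then $\nu\vartriangleright\mu$, so $\len\nu\le\len\mu$.
\item If $(\nu,\mu)$ is an error, then at each wall the depth of $\nu$ is at least that of $\mu$. If the depths are equal, then $a_{\nu\mu}$ is unchanged on applying $\psi_i$, or on passing to the reductions.
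\item If $(P(\mu),P(\mu))\in1+q\mathbb Z[q]$, then $P(\mu)=G(\mu)$. In particular there are no errors in RoCK blocks with $w<h$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both bases the elements with $\varepsilon_i\ge r$ span $f_i^{(r)}V$. Modulo $f_i^{(r+1)}V$, the element labelled $\tilde f_i^r\rho$, where $\varepsilon_i(\rho)=0$, is $f_i^{(r)}$ applied to the element labelled $\rho$. This gives (2), and $a_{\mu\mu}=1$ by induction. The ladder monomials of \cite[\S4]{lt} are triangular with respect to the $G(\mu)$, and by (K3) with respect to the $P(\mu)$; this gives (1). For (3), let $s$ be the largest degree of any $a_{\nu\mu}$. The coefficient of $q^{-2s}$ in $(P(\mu),P(\mu))$ is the sum of the squares of the coefficients of $q^s$ in the $a_{\nu\mu}$.
\end{proof}

\section{Chambers}

\subsection{The chamber of a simple module}

In this section $q=1$. The $D(\mu)$ span a basic module for the affine Lie algebra. We identify real roots with the affine functions $k-\alpha(t)$ defining our hyperplanes. For $k\ge0$ let $X_\beta$ be a root vector for $\beta=k-\alpha(t)$; we say that $\beta$, or its hyperplane, \emph{kills} a vector if $X_\beta$ does. If two roots kill a vector, then so does their sum.

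Use lifts of Weyl group elements to move each block of bar-weight $w$ to the weight space $\Lambda_0-w\delta$. Then $D(\nu)$ becomes a vector defined up to sign, and the depth of $\nu$ at a wall $\beta$ is the largest $r$ with $X_\beta^rD(\nu)\ne0$. If this depth is $0$, then $\psi_i(\nu)$ gives the same vector.

The \emph{chamber} $C$ of $\nu$ is the union of the alcoves reached by crossing walls of depth $0$. It is therefore a region of the arrangement of hyperplanes that do not kill $D(\nu)$. We use one name for the labels of a vector throughout its chamber. A non-finite facet of $C$ is \emph{upper} if $C$ lies on its near side. A hyperplane is \emph{touched} if it contains a wall of an alcove in $C$. Gap $x\ge1$ \emph{closes} if $t_{x+1}=t_x$ is touched.

Lemma~\ref{compare} immediately gives the following.

\begin{lemma}\label{persist}
Let $(\nu,\mu)$ be an error, and suppose there are no errors in smaller bar-weight. Then $a_{\nu\mu}$ and the vector $D(\mu)$ are constant on $C$. Every touched hyperplane at which $\nu$ has depth at most $1$ kills $D(\mu)$. If $w<h$, then $C$ has an upper facet.
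\end{lemma}

Given a strict partition $\la$ and an alcove, let $\Om(\la)$ be the region containing that alcove cut out by the non-finite hyperplanes at which $\la$ is exceptional.

\begin{lemma}\label{specht}
\begin{enumerate}
\item If $D(\nu)$ is a factor of $S(\la)$, then $\Om(\la)\subseteq C$, and it remains a factor throughout $\Om(\la)$.
\item Suppose $\nu$ has depth $r>0$ at a wall, and no partition in its block has greater depth there. If the reduction of $\nu$ labels a factor of $S(\la')$, then $D(\nu)$ is a factor of $S(\la)$ for each strict $\la$ obtained from $\la'$ by restoring $r$ nodes of the relevant residue.
\end{enumerate}
\end{lemma}

\begin{proof}
Induction and restriction are exact. If one of them kills $S(\la)$, it kills all its factors, and this gives (1). For (2), on the near side $e_i^{(r)}S(\la)$ contains $S(\la')$, while $e_i^{(r)}$ sends each simple module to $0$ or to its reduction. The far side is similar.
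\end{proof}

Note that a hyperplane passing through the interior of some such $\Om(\la)$ kills $D(\nu)$, so it can be crossed anywhere in $C$.

\subsection{Linked runners}

Fix a non-zero vector $D$ of weight $\Lambda_0-w\delta$ with $w\ge1$. For $a,b\ge1$, the roots $k\pm(t_b-t_a)$ generate a subalgebra of type $A_1^{(1)}$, and the roots involving only $t_a$ generate one of type $A_2^{(2)}$. Both act with level $1$. Write $a\sim b$, respectively $0\sim a$, if $D$ is killed by all the roots with $k\ge0$ of that subalgebra.

\begin{lemma}\label{link}
\begin{enumerate}
\item The relation $\sim$ is transitive, and $0,\dots,n$ are not all related.
\item If $t_b-t_a=0$ kills $D$, then the set of roots killing $D$ is stable under exchanging $t_a$ and $t_b$. If $t_b-t_a=1$ also kills $D$, then $a\sim b$.
\item If $t_a=\hf$ and $t_a=0$ kill $D$, then $0\sim a$.
\item Suppose $w\le3$ and $t_b=\hf$ kills $D$. If $t_b=\tf$ kills $D$, or if $0\sim a$ for some $a\ge1$, then $0\sim b$.
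\end{enumerate}
\end{lemma}

\begin{proof}
In a basic module, the weight spaces $\Lambda_0-r\delta$ form an irreducible module for the homogeneous Heisenberg algebra. So $x\sim y$ if and only if $D$ is killed by the positive Heisenberg elements of the corresponding subalgebra. In the loop realisation these have the form $H_x(r)-H_y(r)$ for $r\ge1$, which gives transitivity. If all indices were related, $D$ would have highest weight.

For (2) and (3), a vector killed by a root with $k=0$ is invariant under the corresponding $\mathfrak{sl}_2$, and the listed roots are the simple roots of the subalgebra.

The first case of (4) is a statement about the basic module of $A_2^{(2)}$. For $h=3$, bar-core $(1)$ and $1\le w\le3$, the only restricted partitions of depth $0$ at $t_1=\hf$ are $(4,2,1)$ and $(4,3,2,1)$. Both have depth $1$ at $t_1=\tf$. The second case follows from the first, since $\tf-t_b=(\hf-t_b)+(\hf-t_a)+(\hf+t_a)$.
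\end{proof}

Say that $D$ is \emph{linked up to $j$} if $0\sim1\sim\dots\sim j$. We apply Lemma~\ref{link} to $D=D(\mu)$ as follows.

\begin{quote}
$(*)$ Suppose $w\le3$ and all touched hyperplanes kill $D$. Cut $1,\dots,j$ into intervals at the gaps that do not close. Suppose some $t_x=\hf$ is touched in each interval, and either $t_1=0$ or some $t_x=\tf$ with $x\le j$ is touched. Then $D$ is linked up to $j$. If in addition all gaps from $j$ onwards close, we have a contradiction.
\end{quote}

A region is \emph{full up to $j$} if $t_1<\dots<t_j$ take all values in $(0,\hf)$ on it. If $C$ is full up to $j$, then $(*)$ applies.

\begin{proof}[Proof of Theorem~\ref{generic}]
We show by induction on $w$ that if $D(\nu)$ is a factor of $S(\la)$ with $\la$ scattered, then there is no error $(\nu,\mu)$. Then each factor of $S(\la)$ is a dual canonical basis vector, which proves the theorem.

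At any wall of an alcove in $\Om(\la)$, restriction (or induction, on the far side) sends $S(\la)$ to $0$ or to a multiple of a single $S(\la')$, and a second application gives $0$. The partition $\la'$ is obtained by deleting one or two boxes and moving runners that are then empty. Each remaining box still has an empty runner immediately below it, so $\la'$ is scattered. By induction and Lemma~\ref{compare}(2), every such wall kills $D(\mu)$.

The region $\Om(\la)$ constrains only the non-empty runners. So it closes every gap, and it touches $t_1=0$ and some $t_x=\hf$. This contradicts Lemma~\ref{link}(1)--(3).
\end{proof}

\section{Blocks of bar-weight at most $2$}

\begin{center}\fbox{\parbox{.92\textwidth}{\textbf{Assumptions in force for the rest of the paper.} We have $w\le3$ and $w<h$, and there are no errors in smaller bar-weight. We suppose $(\nu,\mu)$ is an error, with chamber $C$, in an alcove of greatest possible \emph{height}. The height is the number of non-trivial hyperplanes separating the alcove from the origin.}}\end{center}

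The three lemmas in this section also hold for $w=3$, once we know that $P(\rho)=G(\rho)$ whenever $\rho$ has positive depth at some wall, and that every touched hyperplane kills $D(\mu)$. For $w\le2$ these facts follow from Lemma~\ref{compare}. For $w=3$ they are proved in Lemma~\ref{depth2}.

\begin{lemma}\label{left}
Suppose $D(\mu)$ is linked up to $j$, where $1\le j<n$. Take an alcove in which gap $j$ is large, and let $\sigma$ be the $(2j+1)$-bar-core determined by $t_1,\dots,t_j$. Then $(\mu^0,\dots,\mu^j)$ is the quotient of $\sigma+(2j+1)\kappa$ for some partition $\kappa$. In particular,
\[
m(\mu)=0,\qquad\len\mu=\len\tau+\max(0,\len\kappa-\len\sigma).
\]
\end{lemma}

\begin{proof}
Signatures at walls involving only $t_1,\dots,t_j$ can be read from the $(2j+1)$-strict partition with quotient $(\mu^0,\dots,\mu^j)$. All these walls have depth $0$, so on moving to $t_j<\hf$ we reach a highest vertex of the Fock space crystal. By \cite[\S3]{lt} this vertex is some $(2j+1)\kappa$, and adding it commutes with the crystal operators.
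\end{proof}

\begin{lemma}\label{safe}
Suppose $\nu$ has depth $1$ at an upper facet with $k=1$ and residue $i$, and that the adjacent block on the far side has no errors. Write $q_i=q^d$. Let $\hat\mu,\hat\nu$ be the labels on the far side, and let $M$ be the coefficient of $G(\tilde f_i\hat\nu)$ in $f_iG(\hat\mu)$. Then $M$ is bar-invariant with non-negative coefficients, and $d\le\deg M<2d$. In particular $M(1)\ge2$.
\end{lemma}

\begin{proof}
Positivity holds because $G(\hat\mu)$ is projective, and the upper bound is (K2). Put $\Theta=e_iG(\hat\mu)$. Then
\[
\Theta=G(\mu)+\sum c_\rho G(\rho)=P(\mu)+\sum(c_\rho-a_{\rho\mu})P(\rho),
\]
summing over $\rho$ of positive depth. By $\mathfrak{sl}_2$-theory, the coefficient of $G(\tilde e_i\nu)$ in $e_i\Theta$ is $[2]_iM$. Hence
\[
[2]_iM=M'+[3]_ic_\nu=M''+[3]_i(c_\nu-a_{\nu\mu}),
\]
where $\deg M'<2d$ by (K2), and $M''$ and $c_\nu-a_{\nu\mu}$ have non-negative coefficients. If $\deg M<d$, both $c_\nu$ and $c_\nu-a_{\nu\mu}$ vanish, so there is no error.
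\end{proof}

\begin{lemma}\label{half}
If $t_j=\hf$ is an upper facet of depth $1$, then $j<n$ and $t_{j+1}$ is bounded on $C$.
\end{lemma}

\begin{proof}
Suppose not. Then $C$ is full up to $j$, so $D(\mu)$ is linked up to $j$ and $j<n$. Making gap $j$ large keeps us in $C$ and does not decrease the height. So the far side of $t_j=\hf$ has no errors.

Lemma~\ref{left} gives $m(\mu)=0$ and $\len\mu\le\len\tau+3$. Since $\nu$ has a normal $0$-node, one of $\nu^1,\dots,\nu^j$ is non-empty. So $m(\nu)\ge1$, and $\len\nu\le\len\mu$ forces $m(\nu)=1$. Thus $\mu$ and $\nu$ have opposite parities.

By \cite[\S3.3]{f}, the coefficient of $G(\sigma)$ in $f_0G(\rho)$ has the parity of $\pt\rho+\pt\sigma$. The coefficients for the steps $\mu\to\hat\mu$, $\nu\to\hat\nu$ and $\hat\nu\to\tilde f_0\hat\nu$ are $1$, $[2]_0$ and $[3]_0$. Hence $M$ is an even function of $q$. But Lemma~\ref{safe} gives $\deg M=1$.
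\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for $w\le2$]
The chamber has an upper facet. By Lemma~\ref{half}, its upper facets cannot all have the form $t_j=\hf$. This deals with $w=1$. For $w=2$ there are three other possibilities. In each, the reduction of $\nu$ is a bar-core, and Lemma~\ref{specht} applies to the partitions named.
\begin{itemize}
\item \emph{$t_b-t_a=1$.} The region $\Om(2_a)$ closes the gaps below $b$. It touches $t_a=\hf$ and one of $t_1=0$, $t_a=\tf$. The region $\Om(1_a1_b)$ closes the other gaps.
\item \emph{$t_a+t_b=1$, with $a<b$.} The region $\Om(11_a)$ is full up to $b$, and $\Om(1_a1_b)$ closes the gaps from $b$ onwards.
\item \emph{$t_a=\tf$.} The region $\Om(2_0)$ links $D(\mu)$ up to $a$, and $\Om(11_a)$ closes the gaps from $a$ onwards.
\end{itemize}
Each case contradicts $(*)$.
\end{proof}

\section{Facets in bar-weight $3$}

From now on $w=3$.

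\subsection{Walls of depth $2$}

In this subsection quantum integers are taken in $q_0=q$. Consider the $\mathfrak{sl}_2$-string through a wall $t_a=\hf$. It begins at a bar-core $\gamma$ with $\varphi_0(\gamma)=5$. The vectors $P_r=f_0^{(r)}\gamma$ belong to both bases, by Lemma~\ref{compare}. The vectors $P_2,P_3$ correspond to the partitions of depth $2$. The vector $P_1$ lies in a block of bar-weight $2$ on the near side of $t_a=\tf$; it is $P(\alpha)$ for $\alpha=11_a$, and its endomorphism algebra is $\mathbb F[x]/(x^5)$ with $\deg x=2$. Put $\beta=1_a1_0$ in that block.

\begin{lemma}\label{depth2}
At a wall $t_a=\hf$ there is no error $(\rho,\sigma)$ with $\rho$ of depth $2$ and $\sigma$ of depth $1$. Moreover, if $\beta$ is restricted, then $x$ is a composite of maps $P(\alpha)\to P(\beta)\to P(\alpha)$ of degree $1$.
\end{lemma}

\begin{proof}
Let $\sigma_1,\dots,\sigma_4$ be the crystal string through $\sigma$, with $\sigma_r$ in the block of $P_r$. Define $M,\hat M$ by $e_0G(\sigma_1)=M\gamma$ and $f_0G(\sigma_4)=\hat MP_5$. The coefficients of the exceptional partitions in $G(\sigma_1)$ and $G(\sigma_4)$ are found in \cite[\S9]{f} (Table~2, and the propositions on special partitions, combined with the parity theorem). They give three possibilities:
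\begin{itemize}
\item $M=\hat M=0$;
\item $(M,\hat M)=([r],[5-r])$ with $1\le r\le4$, where $r=4$ exactly when $\sigma_1=\beta$;
\item $(M,\hat M)=([4]+[2],[3]+[1])$, where $\sigma_1=11_0$ and $a$ is the only runner with coordinate in $(\hf,\tf)$.
\end{itemize}

Both $f_0G(\sigma_1)$ and $e_0^{(2)}G(\sigma_4)$ are projective, and each equals $G(\sigma_2)$ plus a multiple of $P_2$. Their inner products with $P_2$ are $q^6[4]M$ and $q^6\frac{[4][3]}{[2]}\hat M$. If either lies in $q\mathbb Z[q]$, that vector contains $P_2$ in neither basis, so $P(\sigma_2)=G(\sigma_2)$. This happens if $\deg M\le2$ or $\deg\hat M\le1$. The same argument applies to $\sigma_3$ with $M$ and $\hat M$ exchanged. Only $\sigma_2$ in the third case remains.

Let $\rho$ label $P_2$, and put $X=e_0D(\rho)$. Its head and socle are $D(\alpha)$, in degrees $-1$ and $1$. The multiplicity of $D(\sigma_1)$ in $X$ is that of $P_2$ in $f_0P(\sigma_1)$. By the above, it is $1$ for $\sigma_1=\beta$, which proves the last assertion. It is $0$ for all other $\sigma_1$, except in the third case. There it is $0$ or $1$, and the value $1$ means that there is no error.

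Suppose that value is $0$, so that $X$ has only the factors $D(\alpha)$ and $D(\beta)$. Both are factors of $S(2_0)$. Within $\Om(2_0)$, make the gaps from $a$ onwards large and lower $t_a$ to $\hf$. The labels at the end are again $11_a$ and $1_a1_0$. Their $0$-signatures are $-+-$ and $+--$, so we can also cross $t_a=\hf$.

Divided power functors carry $X$ along this path to a module with the same graded submodule structure. So $P(11_a)$ has a non-zero endomorphism of degree $2$ in the final block. But there, by \cite{f},
\[
G(11_a)=11_a+q^2\,11_{a-1}+q^2\,2_{a-1}+q^4\,2_a,
\]
with the middle terms omitted if $a=1$. The norm of this vector has no term in $q^2$, a contradiction.
\end{proof}

So every touched hyperplane kills $D(\mu)$, and the lemmas of \S5 are available.

\subsection{Partitions attached to a facet}

Put $t_0=\hf$. In bar-weight $1$ the partitions $1_c$ ($0\le c\le n$) are ordered by $t_c$, and each simple module is a factor of exactly two consecutive $S(1_c)$ \cite{mu}. Suppose the reduction of $\nu$ at a facet has bar-weight $1$. It then determines two consecutive \emph{entries} in the list of coordinates of its block, including $t_0$. We call these the \emph{pair}, written in increasing order and evaluated at a generic point of the facet.

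By Lemma~\ref{specht}(2), $D(\nu)$ is a factor of $S(\la)$ for the following $\la$, for each entry of the pair. Here $a<b$, and $c$ differs from the indices in the equation of the facet.
\[
\begin{array}{l|l|l}
\text{facet}&\text{entry}&\la\\\hline
t_b-t_a=1&t_c\ (c\ge0)&2_a1_c,\ 1_a1_b1_c,\ 11_b1_c\\
&t_b+1&3_a,\ 1_a2_b,\ 21_b\\
&|t_a-1|&21_a,\ 11_a1_b,\ 111_b\\\hline
t_a+t_b=1&t_c\ (c\ge0)&11_a1_c,\ 1_a1_b1_c,\ 11_b1_c\\
&t_b+1&111_a,\ 1_a2_b,\ 21_b\\
&t_a+1&21_a,\ 2_a1_b,\ 111_b\\\hline
t_a=\tf&t_c\ (c\ge1)&11_a1_c,\ 1_a1_c1_0,\ 1_c2_0\\
&t_0&21_0,\ 11_a1_0,\ 111_a\\
&\ff&3_0,\ 2_a1_0,\ 21_a\\\hline
t_b-t_a=2&&3_a,\ 2_a1_b,\ 1_a11_b,\ 111_b\\
t_a+t_b=2&&111_a,\ 11_a1_b,\ 1_a11_b,\ 111_b\\
t_a=\ff&&111_a,\ 11_a1_0,\ 1_a2_0,\ 3_0\\
t_a=\hf,\text{ depth }2&&21_0,\ 1_a2_0,\ 2_a1_0,\ 21_a,\ 111_a
\end{array}
\]
Below, each $\Om(\la)$ is taken at the alcove of $C$ adjacent to the facet. All statements about these regions are read from the table in \S2.2.

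\begin{lemma}\label{lower}
Suppose $C$ has an upper facet $t_b\pm t_a=2$ (with $a<b$) or $t_b=\ff$. Then it has an upper facet $t_y\pm t_x=1$, or an upper facet $t_x=\hf$ of depth $2$, with $x,y\le b$.
\end{lemma}

\begin{proof}
We use repeatedly that if a sum of two roots does not kill $D(\nu)$, and one of them passes through $C$, then the other does not kill $D(\nu)$.

\emph{The facet $t_b-t_a=2$.} Its root is $(1-t_b+t_c)+(1-t_c+t_a)$. If some $c>a$ has $t_c<t_a+1$, take $c$ maximal. Then $\Om(2_a1_b)$ crosses $t_b-t_c=1$, so its facet $t_c-t_a=1$ is a facet of $C$. If there is no such $c$ but $b>a+1$, use $c=a+1$ and $\Om(1_a11_b)$ to get the facet $t_b-t_c=1$.

Suppose $b=a+1$. If $t_a>\hf$, then $\Om(2_a1_b)$ closes every gap and touches $t_a=\hf,\tf$. If $t_a<\hf$, it touches $t_1=0$ and $t_a=\hf$, and closes every gap except gap $a$. But $\Om(111_b)$ crosses $t_a=\hf$. So from a point of $\Om(2_a1_b)$ with $t_a,t_b$ close to $\hf$ we may raise $t_a$ to $t_b$. Both cases contradict $(*)$.

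\emph{The facet $t_a+t_b=2$.} Its root is
\[
(1-t_b+t_c)+(1-t_a-t_c)=(1-t_b+t_a)+2(\hf-t_a).
\]
If some $c<b$ has $t_c>t_b-1$, take $c$ minimal. Then $\Om(111_b)$ crosses $t_a+t_c=1$ (or $t_a=\hf$, if $c=a$), so $t_b-t_c=1$ is a facet. Otherwise $t_a<\hf$. If $b>a+1$, then $\Om(111_a)$ crosses $t_b-t_{b-1}=1$, so $t_a+t_{b-1}=1$ is a facet.

If $b=a+1$, then $\Om(111_a)$ crosses $t_b-t_a=1$ and $t_b=\tf$. So the roots $\eta=1-t_b+t_a$ and $\eta+\zeta$ kill $D(\nu)$, where $\zeta=\hf-t_a$. Hence $0\ne[X_\zeta,[X_\zeta,X_\eta]]D(\nu)=X_\eta X_\zeta^2D(\nu)$, and $t_a=\hf$ is a facet of depth $2$.

\emph{The facet $t_b=\ff$.} Its root is $(1-t_b+t_c)+(\tf-t_c)$. If some $c<b$ has $t_c>\tf$, take $c$ minimal. Then $\Om(11_b1_0)$ crosses $t_c=\tf$, so $t_b-t_c=1$ is a facet. Otherwise $\Om(1_b2_0)$ links $D(\mu)$ up to $b$ and closes the gaps from $b$ onwards, contradicting $(*)$.
\end{proof}

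\begin{lemma}\label{beyond}
If $t_b-t_a=1$ is an upper facet, then all gaps from $b$ onwards close, unless the pair is $(t_b+1,t_{b+1})$.
\end{lemma}

\begin{proof}
Use $\Om(1_a1_b1_c)$ for an entry $t_c$ with $c\ne b+1$. Use $\Om(11_a1_b)$ for the entry $|t_a-1|$. Use $\Om(2_a1_{b+1})$ for the pair $(t_{b+1},t_b+1)$.
\end{proof}

\subsection{Chambers on which $t_1$ is bounded}

\begin{propn}\label{bounded}
If $t_1$ is bounded on $C$, then one of the following holds.
\begin{enumerate}
\item[(A)] $D(\mu)$ is linked up to some $j<n$, and $C$ contains an alcove in which $t_j>\hf$, the gaps from $j$ onwards are large, and $\len\nu\ge\len\tau+2$.
\item[(B)] $D(\mu)$ is linked up to some $a<n$, and $t_a=\hf$ is an upper facet of depth $2$, adjacent to an alcove of $C$ in which the gaps from $a$ onwards are large.
\item[(C)] $C$ has an upper facet $t_a+t_b=1$ with $b\ge a+2$ and pair $(t_0,t_{a+1})$.
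\end{enumerate}
\end{propn}

\begin{proof}
Consider the upper facets involving the bounded coordinates. By Lemmas~\ref{half} and~\ref{lower}, one of them has one of the four forms below. The inequality in (A) will follow from \eqref{length} and $\nu\trianglelefteq\la$.

\medskip\noindent\emph{1. The facet $t_a=\hf$, of depth $2$.} Let $j$ be maximal with $t_j<\tf$. The region $\Om(21_0)$ links $D(\mu)$ up to $j$, so $j<n$. Now $\Om(2_a1_0)$ gives (A) if $j>a$, and (B) if $j=a$.

\medskip\noindent\emph{2. The facet $t_a=\tf$.} The vector $D(\mu)$ is linked up to $a$: use $\Om(1_c2_0)$ if some $t_c$ with $c\ge1$ is an entry, and $\Om(21_0)$ otherwise. The gaps from $a$ onwards close in $\Om(11_a1_c)$ if $t_c$ is an entry with $c\ne a+1$. They close in $\Om(1_{a+1}2_0)$ if the pair is $(t_{a+1},\ff)$. So the pair is $(\ff,t_{a+1})$, and $\Om(21_a)$ gives (A).

\medskip\noindent\emph{3. The facet $t_a+t_b=1$.} Assume (C) fails. The following entries give a region that is full up to $b$: $t_a+1$ gives $\Om(21_a)$; $t_b+1$ gives $\Om(111_a)$; and $t_c$, with $t_c<\hf$ or $c>b$, gives $\Om(11_a1_c)$. Any other pair contains either $t_c>\hf$ with $a+1<c<b$, or $t_0$ with $t_{a+1}<\hf$. Then $\Om(11_a1_c)$, respectively $\Om(11_a1_0)$, satisfies $(*)$. So $D(\mu)$ is linked up to $b$, and $b<n$.

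The gaps from $b$ onwards close in the following cases:
\begin{itemize}
\item in $\Om(1_a1_b1_c)$, if $t_c$ is an entry with $c\ne b+1$;
\item in $\Om(11_a1_{b+1})$, if the pair is $(t_{b+1},t_a+1)$;
\item in $\Om(21_b)\cup\Om(1_a1_b1_{b+1})$, if the pair is $(t_{b+1},t_b+1)$.
\end{itemize}
So the first entry is $t_a+1$ or $t_b+1$, and it is less than $t_{b+1}$. Now $\Om(21_a)$ or $\Om(111_a)$ gives (A).

\medskip\noindent\emph{4. The facet $t_b-t_a=1$, with $t_a$ bounded on $C$.} We claim that $D(\mu)$ is linked up to $b$. If $t_0$ is an entry, then boundedness of $t_a$ on $\Om(2_a1_0)$ gives $t_a<\tf$, and this region satisfies $(*)$. Assume $t_0$ is not an entry.

Suppose $t_a<\hf$. If $t_b+1$ is an entry, then $\Om(3_a)$ is full up to $b$. So is $\Om(2_a1_c)$, for an entry $t_c$ with $t_c<\hf$ or $c>b$. Otherwise there is an entry $t_c>\hf$ with $a<c<b$. Then $\Om(2_a1_c)$ closes all gaps below $b$ except possibly gap $a$, while $\Om(11_b1_c)$ closes gap $a$ and crosses $t_a=\hf$. The first region touches $t_1=0$ if $t_a+t_c<1$, and the second touches $t_b=\tf$ if $t_a+t_c>1$.

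Suppose $t_a>\hf$. Since $t_a$ is bounded on whichever of $\Om(3_a)$, $\Om(21_a)$, $\Om(2_a1_c)$ apply, each entry is either $|t_a-1|<\hf$ or some $t_c$ with $t_a-1<t_c<\hf$. There are three possible pairs.
\begin{itemize}
\item $(t_c,t_{c+1})$. The region $\Om(2_a1_c)$ closes the gaps below $b$ and crosses $t_{c+1}=\hf$. The region $\Om(2_a1_{c+1})$ touches $t_1=0$.
\item $(|t_a-1|,t_c)$. The region $\Om(21_a)$ closes gaps $c,\dots,b-1$ and crosses $t_c=\hf$; if $c=1$ it touches $t_a=\tf$. If $c>1$, then $\Om(2_a1_c)$ closes the gaps below $c$ and touches $t_1=0$.
\item $(t_c,1-t_a)$. The region $\Om(2_a1_c)$ touches $t_1=0$ and $t_a=\hf$. It closes all gaps below $b$, except gap $c$ when $c=a-1$. In that case, $\Om(11_b1_c)$ crosses $t_a+t_c=1$. So from a point of $\Om(2_a1_c)$ with $t_c,t_a$ close to $\hf$ we can reach $t_c=\hf$.
\end{itemize}
This proves the claim. By Lemma~\ref{beyond} the pair is $(t_b+1,t_{b+1})$. So $t_a<\hf$, and $\Om(2_a1_{b+1})$ gives (A).
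\end{proof}

\section{The remaining cases}

We need one canonical basis vector in a RoCK block. By \cite{f2} and Lemma~\ref{compare}(3), for $0\le j<n$,
\begin{equation}\label{rock}
P(111_j)=G(111_j)=111_j+q^2\,11_j1_{j+1}+q^4\,1_j2_{j+1}+q^6\,3_{j+1}.
\end{equation}
Crossing a wall towards the origin, we apply $e_i^{(k)}$. If $\mu$ has depth $0$ at the wall, a projective containing $P(\mu)$ is sent to one containing $P(\psi_i\mu)$.

\subsection{Chambers on which $t_1$ is unbounded}

\begin{propn}\label{unbounded}
The coordinate $t_1$ is bounded on $C$.
\end{propn}

\begin{proof}
Suppose not. By Lemma~\ref{lower} there is an upper facet $t_b-t_a=1$, and we may take a point on it with $t_1$ large. Gaps $a,\dots,b-1$ close in $\Om(2_a1_c)$, $\Om(3_a)$ or $\Om(21_a)$.

Unless the pair is $(t_{a-1},t_a-1)$, the gaps below $a$ close and $t_1=\hf,\tf$ are touched. To see this, use $\Om(1_a1_b1_c)$ for an entry $t_c$ with $c\ne a-1$; use $\Om(1_a2_b)$ for the entry $t_b+1$; and use $\Om(2_a1_{a-1})$ for the pair $(t_a-1,t_{a-1})$. By $(*)$ and Lemma~\ref{beyond}, the pair is $(t_{a-1},t_a-1)$ or $(t_b+1,t_{b+1})$. Put $j=c=a-1$ in the first case, and $j=b$, $c=b+1$ in the second.

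The regions above, together with $\Om(1_a1_b1_c)$, link $0,\dots,j$ and link $j+1,\dots,n$. They also touch $t_{j+1}-t_j=1,2$ (which for $j=0$ are $t_1=\tf,\ff$). They contain the alcove $A$ in which $t_b-t_a<1$ and all other gaps are large. This alcove has greatest height in $C$.

The chamber of $\mu$ contains $A$ and the RoCK alcove. In the latter, let $r$ be maximal with $\mu^r\ne\varnothing$; then $r<n$ because $\mu$ is restricted. On shrinking gap $r$ we meet the wall $t_{r+1}-t_r=\mu^r_1-1$, where $\mu$ has positive depth because its rightmost sign is $+$. Therefore $r\le j$. Lemma~\ref{left} then shows that only $\mu^j$ is non-empty, and so $\mu^j_1=1$. Thus $\mu=111_j$ in the RoCK block.

Apply Lemma~\ref{safe} at $A$. Let $\Theta$ be obtained from \eqref{rock} by moving to the far side of $t_b-t_a=1$. The reduction of $\nu$ is a factor of $S(1_c)$. So $M(1)$ is at most the sum of the coefficients of $2_a1_c$, $1_a1_b1_c$, $11_b1_c$ in $\Theta$ at $q=1$. Only the term $11_b1_c$ or $2_a1_c$ of \eqref{rock} can contribute.

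If $b=a+1$ this term is unchanged, and the sum is $1$. If $b>a+1$ and $j=b$, then at $t_b-t_{b-1}=1$ the factor $11_b$ becomes $1_{b-1}1_b+2_{b-1}$. If $b>a+1$ and $j=a-1$, then at $t_{a+1}-t_a=1$ the factor $2_a$ becomes $1_a1_{a+1}+11_{a+1}$. These terms are unexceptional at the later walls, so the sum is $0$. Thus $M(1)\le1$, a contradiction.
\end{proof}

\subsection{Case (A)}

\begin{lemma}\label{chain}
Suppose $1\le j<n$, that $t_j$ is the only coordinate in $(\hf,\tf)$, and that the gaps from $j$ onwards are large. Then $P(1_j11_0)=G(1_j11_0)$.
\end{lemma}

\begin{proof}
Start from \eqref{rock} and move $t_1,\dots,t_{j-1}$ to their final positions; this changes no term. Then lower $t_j$. The resulting projective always has the form
\[
\Theta=L_3+q^2L_2\,1_{j+1}+q^4\,1_j2_{j+1}+q^6\,3_{j+1}.
\]
The rule for $e_i^{(k)}$ in \cite[\S3.1]{f} gives the following. At $t_j=\ff$, $L_3$ becomes $11_j1_0+q^2\,1_j2_0+q^4\,3_0$. After $t_j=\tf$ we have $L_2=1_j1_0+q^2\,2_0$ and
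\[
L_3=1_j11_0+q^2\,21_0+q^2\,1_j2_0+(q^2+q^4)\,2_j1_0+q^4\,3_0+(q+q^3)N,
\]
with $N=111_j+21_j$. If $j>1$, put $x=j-1$. The only further changes are that $N$ becomes
\begin{align*}
&11_x1_j+21_x+1_x2_j+q^2\,3_x&&\text{at }t_j-t_x=1,\\
&11_x1_j+2_x1_j+111_j+21_j+q^2\,111_x+q^2\,3_x&&\text{at }t_j+t_x=1.
\end{align*}
At each stage $\Theta$ is bar-invariant and congruent to $1_j11_0$ modulo $q$. So it is a canonical basis vector. Its norm lies in $1+q\mathbb Z[q]$, so it is indecomposable.
\end{proof}

In case (A), Lemma~\ref{left} applies with $\len\sigma\ge1$. The inequality $\len\mu\ge\len\nu\ge\len\tau+2$ forces $\len\sigma=1$ and $\kappa=(1^3)$. So $\mu=1_j11_0$, contradicting Lemma~\ref{chain}.

\subsection{Case (B)}

Here $\nu=2_a1_0$ has length $\len\tau+3$, so Lemma~\ref{left} gives $\mu=111_0$. On the far side of $t_a=\hf$ the labels are $\hat\nu=111_a$ and $\hat\mu=1_a11_0$, and $P(\hat\mu)$ is the last vector $\Theta$ of Lemma~\ref{chain}, with $j=a$.

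In $e_0\Theta$ the coefficient of $\mu$ is $1$ and that of $\nu$ is $q^{-1}+2q+q^3$. All other coefficients lie in $q\mathbb Z[q]$. Since $G(\nu)=P_2$ is congruent to $\nu$ modulo $q^2$,
\[
e_0\Theta=G(\mu)+(q+q^{-1})G(\nu).
\]
Pairing with $P(\nu)$ shows that the multiplicity of $P(\nu)$ in $e_0\Theta$ is $0$ or $q+q^{-1}$. The second value means that there is no error. So it suffices to prove that $D(\hat\mu)$ is a factor of $f_0D(\nu)$.

The module $f_0D(\nu)$ is a quotient of a shift of $P(\hat\nu)$, and it contains $D(\hat\nu)$ two degrees above its head. The degree $2$ part of $\End P(\hat\nu)$ is one-dimensional, since $(P_3,P_3)=1+q^2+\cdots$. The next lemma therefore excludes case (B).

\begin{lemma}
There are maps $P(\hat\nu)\to P(\hat\mu)\to P(\hat\nu)$ of degree $1$ with non-zero composite.
\end{lemma}

\begin{proof}
Both $D(\hat\nu)$ and $D(\hat\mu)$ are factors of $S(\la)$, where $\la=1_a2_0$. In each alcove of $\Om(\la)$, let $I$ be the ideal generated by the primitive idempotents of the simple modules not occurring in $S(\la)$. Divided power functors give graded equivalences between the module categories of the quotients by these ideals. So it is enough to find, in one alcove of $\Om(\la)$, such a composite not lying in $I$.

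Keep $t_1,\dots,t_{a-1}$ close to $0$, raise $t_a$ to just below $\ff$, and then lower $t_{a+1}$ to $t_a$. The label of $\hat\mu$ becomes $\tilde\mu=11_a1_0$, by Lemma~\ref{left}. For $k=1,2$, the label of $\hat\nu$ changes at $t_a+t_{a-1}=k$ and changes back at $t_a-t_{a-1}=k$; so it ends as $\tilde\nu=111_a$.

Both labels have depth $1$ at the finite wall $t_{a+1}=t_a$, of residue $i$ say. Their reductions are the partitions $\alpha$ and $\beta$ of Lemma~\ref{depth2}. So $P(\tilde\nu)=f_iP(\alpha)$ and $P(\tilde\mu)=f_iP(\beta)$, and $z=f_i(x)$ is a composite of the required form. By the categorified $\mathfrak{sl}_2$-relation, $\End P(\tilde\nu)$ is spanned by the elements $z^r$ and $z^ry$, where $y$ is the dot on the $i$-strand. The element $y$ is even because $i\ne0$. Thus every odd endomorphism is a multiple of $z$.

After tensoring with a Clifford superalgebra if necessary, the simple modules of the block have type $\mathtt M$. Since $n_h(\la)=1$, the ordinary supermodule labelled by $\la$ then has type $\mathtt Q$. Choose a lattice in it that is a quotient of the lift of $P(\tilde\nu)$, and let $L$ be its reduction. Then $\Hom(P(\tilde\nu),L)$ is a cyclic $\End P(\tilde\nu)$-module with an even generator and a non-zero odd part. So $z$ acts non-trivially on it. But $I$ kills $L$, so $z\notin I$.
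\end{proof}

\subsection{Case (C)}

Put $l=n-a\ge2$. The region $\Om(1_a1_b1_0)$ contains the alcove with bar-core $(l,l-1,\dots,1)$. There $\mu\vartriangleleft\nu\trianglelefteq1_a1_b1_0$, so $\mu_1\le h+b-a\le h+l$ and $\len\mu\ge l+3$. Also $\varepsilon_0(\mu)=1$, and $\varepsilon_i(\mu)=0$ for $i\ne0$.

Read the parts of $\mu$ in increasing order. The smallest must be $1$, and it supplies the only normal node. Each later part either continues a run of consecutive parts, or has a removable node that cancels the addable node of the previous part. As $\mu$ is restricted, its parts are therefore
\[
1,\dots,s;\qquad h-s,\dots,h-r,
\]
followed possibly by parts equal to $h$ (if $r=1$), and possibly by $h+r,\dots,h+l$. The bar-weight and the bound on the length leave two possibilities:
\begin{align*}
\mu&=(h+l,\ h-l,\ h-l-1,\ l+1,\ l,\dots,1),\text{ with }b=n;\\
\mu&=(h-l-1,\ h-l-2,\ h-l-3,\ l+3,\ l+2,\dots,1)=1_{a-2}1_{a-1}1_a.
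\end{align*}

Let $A$ be the alcove with $t_{a+1}>\hf$, $t_a+t_b<1$ and the gaps from $b$ onwards large. It has greatest height in $C$, so Lemma~\ref{safe} applies there, with $d=2$.

In the first case, $A$ has bar-core $(l,\dots,1)$ and $\nu=1_a1_n1_0$. The labels on the far side are
\begin{align*}
\hat\mu&=(h+l+1,\ h-l,\ h-l-1,\ l+1,\ l,\dots,1),\\
\hat\nu&=(h+l,\ h,\ h-l,\ l+1,\ l-1,\dots,1).
\end{align*}
They are incomparable in the dominance order and have opposite parities. So $(G(\hat\mu),G(\hat\nu))\in q^3\mathbb Z[q]$. By adjunction and positivity, this inner product is at least $q^4M$ coefficientwise. Hence $\deg M\le1$, a contradiction.

In the second case we work at $q=1$ and discard non-strict partitions. Begin with $t_a<\hf$ and the gaps from $a$ onwards large. At the wall $t_a=\hf$, the partition $\mu$ has reduction $1_{a-2}1_{a-1}$. By \cite{f}, the strict partitions in $G(1_{a-2}1_{a-1})$ are
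\[
1_{a-2}1_{a-1},\qquad1_{a-2}1_0,\qquad1_{a-1}1_0,\qquad11_{a-1}.
\]
Applying $f_0$ adds a factor $1_a$ or $1_0$, or replaces $1_0$ by $11_a$. Put $u(\la)=w-m(\la)-\len\la^0$. We obtain a projective containing $P(\mu)$ in which every term has $u\le1$, and every non-empty component is $(1)$ or $(1,1)$.

Now lower $t_{a+1},\dots,t_b$ in turn, to reach the far side of the facet of $A$. Such terms are exceptional only at the walls $t_x+t_y=1$ with $y\le a<x$. There the factors $11_y$, $1_y1_x$, $11_x$ are exchanged, which preserves both properties. But the partitions $11_a1_{a+1}$, $1_a1_b1_{a+1}$ and $11_b1_{a+1}$ all have $u=2$, so none of them occurs. The reduction of $\nu$ is a factor of $S(1_{a+1})$, so $M=0$, again a contradiction.

\begin{proof}[Proof of Theorem~\ref{main} for $w=3$]
If there is an error, then Propositions~\ref{unbounded} and~\ref{bounded} place it in one of the cases (A), (B), (C). All three have been excluded. So $P(\mu)=G(\mu)$ for every $\mu$, and \eqref{conj} follows.
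\end{proof}

\begin{thebibliography}{99}
\bibitem{ba} P.~Baumann, Weyl group action and semicanonical basis, \emph{Adv. Math.} 228 (2011).
\bibitem{bk1} J.~Brundan and A.~Kleshchev, Hecke--Clifford superalgebras, crystals of type $A^{(2)}_{2\ell}$ and modular branching rules for $\widehat S_n$, \emph{Represent. Theory} 5 (2001).
\bibitem{bk2} J.~Brundan and A.~Kleshchev, Projective representations of symmetric groups via Sergeev duality, \emph{Math. Z.} 239 (2002).
\bibitem{bk3} J.~Brundan and A.~Kleshchev, James' regularization theorem for double covers of symmetric groups, \emph{J. Algebra} 306 (2006).
\bibitem{cmt} J.~Chuang, H.~Miyachi and K.~M.~Tan, Parallelotope tilings and $q$-decomposition numbers, \emph{Adv. Math.} 321 (2017).
\bibitem{f3} M.~Fayers, James's Conjecture holds for weight four blocks of Iwahori--Hecke algebras, \emph{J. Algebra} 317 (2007).
\bibitem{f} M.~Fayers, Defect 2 spin blocks of symmetric groups and canonical basis coefficients, arXiv:1905.04080.
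\bibitem{f2} M.~Fayers, Comparing Fock spaces in types $A^{(1)}$ and $A^{(2)}$, arXiv:2207.01879.
\bibitem{fkm} M.~Fayers, A.~Kleshchev and L.~Morotti, Decomposition numbers for abelian defect RoCK blocks of double covers of symmetric groups, \emph{J. Lond. Math. Soc.} 109 (2024), e12852.
\bibitem{ft} M.~Fayers and K.~M.~Tan, Adjustment matrices for weight three blocks of Iwahori--Hecke algebras, \emph{J. Algebra} 306 (2006).
\bibitem{kko} S.-J.~Kang, M.~Kashiwara and S.-j.~Oh, Supercategorification of quantum Kac--Moody algebras, \emph{Adv. Math.} 242 (2013).
\bibitem{kkt} S.-J.~Kang, M.~Kashiwara and S.~Tsuchioka, Quiver Hecke superalgebras, \emph{J. Reine Angew. Math.} 711 (2016).
\bibitem{ka} M.~Kashiwara, Global crystal bases of quantum groups, \emph{Duke Math. J.} 69 (1993).
\bibitem{kl} A.~Kleshchev and M.~Livesey, RoCK blocks for double covers of symmetric groups and quiver Hecke superalgebras, arXiv:2201.06870.
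\bibitem{ks} A.~Kleshchev and V.~Shchigolev, Modular branching rules for projective representations of symmetric groups and lowering operators for the supergroup $Q(n)$, \emph{Mem. Amer. Math. Soc.} 220 (2012).
\bibitem{lt} B.~Leclerc and J.-Y.~Thibon, $q$-deformed Fock spaces and modular representations of spin symmetric groups, \emph{J. Phys. A} 30 (1997).
\bibitem{maas} L.~Maas, \emph{Modular spin characters of symmetric groups}, Ph.D. thesis, Universit\"at Duisburg--Essen, 2011.
\bibitem{mu} J.~M\"uller, Brauer trees for the Schur cover of the symmetric group, \emph{J. Algebra} 266 (2003).
\end{thebibliography}

\end{document}
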